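\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\lk}{lk}

\begin{document}
\title[Stellar subdivisions and unprojection]{Stellar subdivisions and
unprojection: a short proof of the B\"ohm--Papadakis theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B\"ohm and Papadakis proved that the Stanley--Reisner ring of a stellar
subdivision of a Gorenstein* complex is a hypersurface section of a
Kustin--Miller unprojection ring. We give a short proof which uses neither the
homological characterization of Gorenstein* complexes nor the Kustin--Miller
theorem. It also identifies the unprojection ring with the extended Rees
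algebra of a principal ideal.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

Stanley--Reisner rings translate questions about simplicial complexes into
commutative algebra; see \cite{Sta} and \cite[Chapter~5]{BH}. Many complexes of
interest, such as the boundaries of stacked polytopes, are built by repeated
stellar subdivision. To study their rings by induction, one needs an algebraic
description of a single subdivision.

Unprojection supplies such a description. The construction goes back to Kustin
and Miller \cite{KM} and was put in intrinsic form by Papadakis and Reid
\cite{PR}. It enlarges a Gorenstein ring by a rational function with poles
along a Gorenstein subscheme of codimension one. B\"ohm and Papadakis
\cite{BP} discovered its connection with stellar subdivision, and applied it
to stacked polytopes, to bounds for Betti numbers \cite{BP2} and to the Weak
Lefschetz Property \cite{BP3}. Our aim is to simplify the proof of their
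theorem.

We first fix notation, leaving the details to Section~\ref{sec:pre}. Let $k$
be a field and $k[\Delta]$ the Stanley--Reisner ring of a simplicial complex
$\Delta$. For a face $\sigma$ put $x_\sigma=\prod_{v\in\sigma}x_v$ and
$J_\sigma=(0:x_\sigma)\subset k[\Delta]$, and write $\Delta_\sigma$ for the
stellar subdivision at $\sigma$. Next, let $R$ be a graded Gorenstein ring and
$I$ a homogeneous ideal of codimension $1$ with $R/I$ Gorenstein. To form the
\emph{Kustin--Miller unprojection ring} of $I\subset R$, one chooses $\phi$
which generates $\Hom_R(I,R)$ together with the inclusion, and takes
\[
R[y]/(yw-\phi(w): w\in I);
\]
see \cite[Definition~1.2]{PR}. The following is \cite[Theorem~1.1]{BP}.

\begin{theorem}[B\"ohm--Papadakis]
\label{thm:main}
Let $\sigma$ be a face with $d\geq2$ vertices of a Gorenstein* complex
$\Delta$. Put $R=k[\Delta][z]$, where $\deg z=d-1$, and consider the ideal
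$I=(J_\sigma,z)$ and the module $M=\Hom_R(I,R)$.
\begin{enumerate}
\item[\textup{(a)}] There is exactly one $\phi_\sigma\in M$ with
$\phi_\sigma(z)=x_\sigma$ and $\phi_\sigma(J_\sigma)=0$. Together with the
inclusion $i\colon I\to R$, it generates the $R$-module $M$.
\item[\textup{(b)}] The element $z$ is regular on the Kustin--Miller
unprojection ring $S$ of $I\subset R$, and $S/(z)\cong k[\Delta_\sigma]$ as
$k$-algebras.
\end{enumerate}
\end{theorem}

For example, let $\Delta$ be the boundary of a square, with
$k[\Delta]=k[x_1,\dots,x_4]/(x_1x_3,x_2x_4)$, and let $\sigma=\{1,2\}$. Then
$J_\sigma=(x_3,x_4)$ and
\[
S=\frac{k[x_1,\dots,x_4,y,z]}{(x_1x_3,\ x_2x_4,\ yx_3,\ yx_4,\ yz-x_1x_2)}.
\]
Setting $z=0$ gives the Stanley--Reisner ring of a pentagon.

The only earlier proof of Theorem~\ref{thm:main} known to us is that of
\cite{BP}. It depends on two substantial theorems, and we dispense with both.

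The first is the characterization, due to Hochster and Stanley, of Gorenstein*
complexes by the homology of their links \cite[Section~II.5]{Sta}. In
\cite{BP} it shows that links are Gorenstein* and that each face of
codimension one lies in two facets. An argument with facets then yields the
key identity $(0:J_\sigma)=(x_\sigma)$. We observe that it is enough to prove
this identity for a vertex $v$, and that there degrees force it: the left side
is a proper principal ideal containing the linear form $x_v$.

The second is the Kustin--Miller theorem that unprojection rings are
Gorenstein \cite[Theorem~1.5]{PR}. In \cite{BP} it is combined with a
dimension count to show that $z$ is regular. We check instead, by comparing
coefficients, that $y\mapsto x_\sigma/z$ embeds $S$ in $k[\Delta][z,z^{-1}]$,
where $z$ is a unit.

The outside input is thus reduced to two textbook properties of Gorenstein
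rings, which are stated in Section~\ref{sec:pre}. Section~\ref{sec:proof}
contains the proof. The remaining sections are not needed for it:
Section~\ref{sec:rees} interprets $S$ as a Rees algebra, and
Section~\ref{sec:rem} comments on the hypotheses.

\section{Preliminaries}
\label{sec:pre}

Let $\Delta$ be a simplicial complex with vertex set $\{1,\dots,m\}$; in
particular, all singletons are faces. Its \emph{Stanley--Reisner ring}
$A=k[\Delta]$ is $k[x_1,\dots,x_m]$ modulo the monomials whose support is not
a face, graded by $\deg x_v=1$. The remaining monomials form a $k$-basis of
$A$. Let $\sigma$ be a face and $n\ge1$. Multiplication by $x_\sigma^n$ kills
the basis monomials whose support $\tau$ satisfies
$\tau\cup\sigma\notin\Delta$, and takes the others to distinct basis
monomials. Hence the former span $J_\sigma$, and
\begin{equation}
\label{eq:powers}
(0:x_\sigma^n)=J_\sigma\qquad\text{for all } n\geq1.
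\end{equation}
We abbreviate $J_{\{v\}}$ to $J_v$. A vertex $v$ is a \emph{cone point} if
$\tau\cup\{v\}\in\Delta$ for all $\tau\in\Delta$, that is, if $J_v=0$. As in
\cite{BP}, we call $\Delta$ \emph{Gorenstein*} if $A$ is Gorenstein and
$\Delta$ has no cone point.

The \emph{link} $\lk_\Delta(\sigma)$ consists of the faces $\tau$ disjoint
from $\sigma$ with $\tau\cup\sigma\in\Delta$. For $|\sigma|\geq2$, the
\emph{stellar subdivision} $\Delta_\sigma$ consists of the faces
$\tau\in\Delta$ with $\sigma\not\subset\tau$, together with the sets
$\tau\cup\{m+1\}$ for which moreover $\tau\cup\sigma\in\Delta$. Writing $y$
for the variable of the vertex $m+1$, we have
\begin{equation}
\label{eq:stellar}
k[\Delta_\sigma]=A[y]/(x_\sigma,\ yJ_\sigma).
\end{equation}
Indeed, both sides are quotients by monomial ideals. If $u$ is a basis
monomial of $A$ with support $\tau$, then on either side $uy^n$ is nonzero
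exactly when $\sigma\not\subset\tau$ and either $n=0$ or
$\tau\cup\sigma\in\Delta$.

We use the following standard facts.
\begin{enumerate}
\item[(G1)] A localization of a Gorenstein ring is Gorenstein. A polynomial
ring or a Laurent polynomial ring in finitely many variables over a Noetherian
ring $L$ is Gorenstein if and only if $L$ is. See
\cite[Proposition~3.1.19]{BH} and \cite[Theorem~23.4]{Mat}.
\item[(G2)] Let $B$ be a standard graded Gorenstein $k$-algebra. Then $B$ is
Cohen--Macaulay, hence equidimensional. If $J$ is a homogeneous ideal with
$B/J$ Gorenstein of dimension $\dim B$, then $(0:J)$ is generated by one
homogeneous element.
\end{enumerate}
The last assertion holds because, up to degree shifts,
$(0:J)\cong\Hom_B(B/J,\omega_B)\cong\omega_{B/J}\cong B/J$; see
\cite[Propositions~3.6.11 and~3.6.12]{BH}. It is familiar from linkage theory
\cite{PS}. The same formula for the canonical module, in codimension $1$,
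underlies the definition of unprojection.

\section{Proof of Theorem \ref{thm:main}}
\label{sec:proof}

Throughout this section $\Delta$ is Gorenstein* and $A=k[\Delta]$. The
statements of the next lemma and proposition, for $|\sigma|\geq2$, are those
of \cite[Proposition~3.1]{BP}; the proofs are different. For the lemma we use
the standard description of $A[x_\sigma^{-1}]$ in terms of the link, compare
\cite[Section~1.1]{CI}.

\begin{lemma}
\label{lem:star}
For every face $\sigma$, the ring $A/J_\sigma$ is Gorenstein of dimension
$\dim A$.
\end{lemma}

\begin{proof}
Put $L=k[\lk_\Delta(\sigma)]$. The monomial description of $J_\sigma$ gives
$A/J_\sigma=L[x_v:v\in\sigma]$. Inverting $x_\sigma$ kills $J_\sigma$, so
$A[x_\sigma^{-1}]=L[x_v^{\pm1}:v\in\sigma]$. By (G1), the rings
$A[x_\sigma^{-1}]$, $L$ and $A/J_\sigma$ are Gorenstein in turn. Since
$x_\sigma$ is not nilpotent, some minimal prime of $A$ avoids it. This prime
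contains $J_\sigma$, and $A$ is equidimensional, so $\dim A/J_\sigma=\dim A$.
\end{proof}

\begin{proposition}
\label{prop:ann}
For every nonempty face $\sigma$ we have $(0:J_\sigma)=(x_\sigma)$.
\end{proposition}

\begin{proof}
Let $v\in\sigma$. By Lemma~\ref{lem:star} and (G2), $(0:J_v)=(g)$ with $g$
homogeneous. The element $g$ divides $x_v$, and it is not a unit because
$J_v\neq0$. As $x_v$ is nonzero of degree $1$, it follows that $(g)=(x_v)$.
Now $J_v\subset J_\sigma$ for all $v\in\sigma$, so
\[
(x_\sigma)\subset(0:J_\sigma)\subset\bigcap_{v\in\sigma}(0:J_v)
=\bigcap_{v\in\sigma}(x_v)=(x_\sigma).
\]
In the last equality, both sides are spanned by the basis monomials whose
support contains $\sigma$.
\end{proof}

As in \cite{BP}, we pass from this identity to part (a) by evaluating a
homomorphism at $z$. We write homomorphisms as fractions, following
\cite[Remark~1.3]{PR}, so that both parts become calculations in the ring
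$T=A[z,z^{-1}]$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $f\in M$. Since $zf(w)=wf(z)$ for all $w\in I$, the map $f$ is
multiplication by $f(z)/z\in T$. Write this element as $p+a/z$ with $p\in R$
and $a\in A$. An element of this form multiplies $I=(J_\sigma,z)$ into $R$ if
and only if $aJ_\sigma=0$. Thus, inside $T$,
\begin{equation}
\label{eq:hom}
M=R+(0:J_\sigma)\,z^{-1}.
\end{equation}
By Proposition~\ref{prop:ann}, $M$ is generated by $1$ and $x_\sigma/z$. The
first is $i$. The second sends $z$ to $x_\sigma$ and $J_\sigma$ to $0$, and
these values determine it. This proves (a).

The ring $R$ is Gorenstein by (G1), and $R/I=A/J_\sigma$ is Gorenstein of
dimension $\dim R-1$ by Lemma~\ref{lem:star}. So the unprojection ring is
defined, and by (a) it is
\begin{equation}
\label{eq:S}
S=A[z,y]/(yz-x_\sigma,\ yJ_\sigma).
\end{equation}
Now \eqref{eq:stellar} gives $S/(z)\cong k[\Delta_\sigma]$.

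Consider the $R$-algebra map $S\to T$ with $y\mapsto x_\sigma/z$. Using
$yz=x_\sigma$, write an element of $S$ as $s=p+\sum_{n\geq1}a_ny^n$ with
$p\in A[z]$ and $a_n\in A$. Its image is
\[
p+\sum_{n\geq1}a_nx_\sigma^n\,z^{-n}.
\]
If this vanishes, then $p=0$ and $a_nx_\sigma^n=0$ for all $n$. By
\eqref{eq:powers} each $a_n$ lies in $J_\sigma$, so $a_ny=0$ in $S$, and
$s=0$. Hence $S$ embeds in $T$. Since $z$ is a unit of $T$, it is regular on
$S$. This proves (b).
\end{proof}

\begin{remark}
The choice of second generator does not matter. If $i$ and $\phi=p+a/z$
generate $M$, then $(a)=(x_\sigma)$ by \eqref{eq:hom} and
Proposition~\ref{prop:ann}, so $(0:a^n)=J_\sigma$ for $n\ge1$. The last
paragraph of the proof, with $y-p$ and $a$ in place of $y$ and $x_\sigma$,
identifies the ring defined by $\phi$ with the same subring
$R[a/z]=R[x_\sigma/z]$ of $T$.
\end{remark}

\section{Rees algebra interpretation}
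\label{sec:rees}

The \emph{extended Rees algebra} of an ideal $\mathfrak a\subset A$ is the
subring $A[z,\mathfrak az^{-1}]$ of $A[z,z^{-1}]$. It is torsion-free, hence
flat, over $k[z]$. Its fibre at $z=0$ is the associated graded ring
$\bigoplus_{n\geq0}\mathfrak a^n/\mathfrak a^{n+1}$, and its fibre at
$z=c\in k^*$ is $A$; see \cite[Section~6.5]{Ei}. Neither \eqref{eq:stellar}
nor the embedding of the ring \eqref{eq:S} in $T$ required a hypothesis on
$\Delta$. We have therefore also proved the following.

\begin{theorem}
\label{thm:rees}
Let $\Delta$ be any simplicial complex and $\sigma$ a face with at least two
vertices. The ring \eqref{eq:S} is the extended Rees algebra of
$(x_\sigma)\subset k[\Delta]$. In particular it is flat over $k[z]$, and there
is an isomorphism of $k$-algebras
\[
k[\Delta_\sigma]\cong\bigoplus_{n\geq0}(x_\sigma^n)/(x_\sigma^{n+1}).
\]
\end{theorem}

The existence of a deformation of $k[\Delta_\sigma]$ to $k[\Delta]$ is known
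in this generality. Christophersen and Ilten \cite[Proposition~6.1]{CI} obtain
it from the same perturbation of the monomial $x_\sigma$; see also the work of
Altmann and Christophersen \cite{AC}. Related degenerations of toric and toric
face rings are studied by Brun and R\"omer \cite{BR} through initial ideals,
and by Gubeladze \cite{Gu} through Rees algebras. We note that a general
unprojection ring need not embed in the total ring of fractions of $R$
\cite[Section~2.2]{PR}. The embedding here comes from \eqref{eq:powers}.

\section{Remarks and open questions}
\label{sec:rem}

\begin{remark}
The proof shows exactly how cone points interfere. Suppose only that
$k[\Delta]$ is Gorenstein, and let $\tau$ be the set of vertices of $\sigma$
which are not cone points. The variables of cone points are regular, so
$J_\sigma=J_\tau$. The proof of Proposition~\ref{prop:ann} applies to $\tau$
and gives $(0:J_\sigma)=(x_\tau)$; for $\tau=\emptyset$ both sides are the
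unit ideal. By \eqref{eq:hom}, part (a) of Theorem~\ref{thm:main} then holds
if and only if $\sigma$ contains no cone point, and in that case so does part
(b). This accounts for the counterexample in \cite[Remark~3]{BP}.
\end{remark}

\begin{remark}
In the standard graded version \cite[Theorem~4.1]{BP}, the variable $z$ is
replaced by a product $z_1\cdots z_{d-1}$. This version follows by the flat
base change $k[z]\to k[z_1,\dots,z_{d-1}]$, which commutes with the formation
of $I$, $M$ and $S$. By Theorem~\ref{thm:rees} the resulting ring is flat over
$k[z_1,\dots,z_{d-1}]$. Hence the $z_j$ form a regular sequence on it, with
quotient $k[\Delta_\sigma]$.
\end{remark}

\begin{remark}
Theorem~\ref{thm:main} does not assert that $S$ is Gorenstein. For this, and
for the free resolutions used in the applications, one still turns to
\cite{KM,PR}. B\"ohm and Papadakis ask in \cite[Section~3]{BP2} whether their
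bounds for the Betti numbers of $k[\Delta_\sigma]$ hold beyond Gorenstein*
complexes. Can Theorem~\ref{thm:rees} take the place of the Kustin--Miller
complex there?
\end{remark}

\end{document}
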